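\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aop}{A^\circ}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\silp}{\operatorname{silp}}
\newcommand{\silf}{\operatorname{silf}}
\newcommand{\spli}{\operatorname{spli}}
\newcommand{\splf}{\operatorname{splf}}
\newcommand{\sfli}{\operatorname{sfli}}
\newcommand{\Ggldim}{\operatorname{Ggldim}}
\newcommand{\Gwgldim}{\operatorname{Gwgldim}}

\title[Free modules detect the Gorenstein property]{Free modules detect
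  the Gorenstein property in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  If the free left modules over a ring have injective dimension at
  most one, then the injective right modules have flat dimension at
  most one. We prove this with no assumption on the coherence or the
  size of the ring. It follows that the equality $\silp=\spli$, asked
  for by Gedrich and Gruenberg, holds for all commutative rings with
  $\silp\le 1$, all integral domains with $\silp\le 2$, and all Krull
  domains with $\silp\le 3$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A noetherian ring of finite self-injective dimension on both sides has
finite Gorenstein global dimension. For an arbitrary ring $A$, the role
of the self-injective dimension is played by $\silp(A)$, the supremum
of the injective dimensions of the projective modules. Gedrich and
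Gruenberg \cite{GG} asked whether it always agrees with the dual
invariant $\spli(A)$; the Gorenstein global dimension is finite
precisely when both of them are. Chen and Ding \cite{CD} and Shaul
\cite{Sha} have recently found rings with $\silp(A)=1$ and
$\spli(A)=\infty$. This leaves the two-sided question:
\begin{equation}
  \tag{Q}
  \text{If $\silp(A)$ and $\silp(\Aop)$ are finite, is $\Ggldim(A)$ finite?}
\end{equation}
Commutative rings satisfy $\silp\le\spli$, see Dalezios and Emmanouil
\cite{DE}, so for them (Q) is the original question.

By the work of Emmanouil \cite{Em12} and of Christensen, Estrada, and
Thompson \cite{CET} on the Gorenstein weak global dimension, the issue
in (Q) is to bound the flat dimension of injective modules. Earlier
bounds rest on some form of coherence or on a restriction on
cardinalities; see \cite{Em10,ET,ZD1}. In the second direction, Zhang
and Dai \cite[Thm.~2.6]{ZD2} handle modules whose syzygies have fewer
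than $\aleph_\omega$ generators. For larger modules, vanishing of Ext
against free modules does not imply vanishing of Tor against injective
modules; see Zhang \cite{Zh} and \cite[Thm.~D]{ZD2}.

In Section~\ref{sec:1} we prove a bound that needs neither kind of
assumption: for every ring, $\silp(A)\le 1$ implies that injective right
modules have flat dimension at most one. Theorem~\ref{thm:key} is more
general. It allows $\silp(A)$ to be any finite number, provided that
Ext from finitely presented modules to free modules vanishes above
degree one.

In Section~\ref{sec:2} we apply this to (Q). The main result,
Theorem~\ref{thm:main}, gives a positive answer whenever
$\silp(A)\le 1$, which is the dimension of the one-sided
counterexamples above. It also covers semiprime Goldie rings with
$\silp(A)\le 2$ and Krull domains with $\silp(A)\le 3$. We do not
settle (Q) in all dimensions, not even for commutative rings;
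Remark~\ref{rmk:open} explains where the argument stops.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Rings are associative and unital, $A$-modules are left modules, and
right modules are regarded as modules over the opposite ring $\Aop$.
Complexes are indexed homologically. We write
$M^+=\Hom_\ZZ(M,\mathbb{Q}/\ZZ)$. A module is \emph{$\Sigma$-injective}
if every direct sum of copies of it is injective. A well-ordered
ascending chain of sets is \emph{continuous} if each term with a limit
index is the union of the preceding terms.

The notation for invariants is that of \cite{CET}. Thus $\spli(A)$ and
$\sfli(A)$ are the suprema of the projective and flat dimensions of
injective $A$-modules, while $\splf(A)$ and $\silf(A)$ are the suprema of
the projective and injective dimensions of flat $A$-modules. The
Gorenstein global and weak global dimensions are $\Ggldim(A)$ and
$\Gwgldim(A)$. We use the following known facts.
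\begin{enumerate}
\item[(F1)] One has $\silf(A)=\silp(A)$ by \cite[Prop.~2.1]{ET}. One has
  $\splf(A)\le\silp(A)$, as by \cite[Prop.~6]{Je70} the left-hand side
  is at most the finitistic projective dimension, which is evidently at
  most $\silp(A)$.
\item[(F2)] $\Gwgldim(A)=\Gwgldim(\Aop)$ holds. This quantity is finite
  if and only if $\sfli(A)$ and $\sfli(\Aop)$ are finite, and then it
  equals both; see \cite[Thm.~1.4 and Cor.~1.5]{CET} and
  \cite[Thm.~5.3]{Em12}.
\item[(F3)] $\Ggldim(A)\le\Gwgldim(A)+\splf(A)$ holds by
  \cite[Thm.~2.3]{CET}.
\item[(F4)] If $\Ggldim(A)$ is finite, then it equals $\silp(A)$ and
  $\spli(A)$; see \cite[Thm.~4.1]{Em12}.
\end{enumerate}

\section{Flat dimension of injective modules}
\label{sec:1}

\noindent
\v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{ST} decompose certain modules
of finite projective dimension into countable pieces, by an induction
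that starts at the end of a projective resolution. We use the same
method, but our modules have no finite resolutions, and their finitely
generated submodules may have arbitrarily many relations. Two changes
take care of this. Finitely generated modules are treated as
indivisible, so their relations are never counted. And the induction is
started by a bound on the injective dimension of the coefficients.

Fix an $A$-module $B$. A \emph{$B$-sum} is a direct sum of copies of $B$.

\begin{dfn}
  A \emph{framed complex} is an $A$-complex $P$ with $P_v=0$ for $v<0$,
  together with a decomposition $P=\bigoplus_{x\in X}P_x$ of the
  underlying graded module into finitely generated modules, each
  concentrated in one degree. For $E\subseteq X$ set
  $P[E]=\bigoplus_{x\in E}P_x$. A set $S\subseteq X$ is \emph{closed} if
  $P[S]$ is a subcomplex. For closed sets $S\subseteq T$ and
  $E=T\setminus S$, the quotient $P[E]=P[T]/P[S]$ is a framed complex.
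  Its differential is $\partial$ followed by the projection onto $P[E]$,
  so it depends only on $E$. We write
  \begin{equation*}
    \HH^v(E)=0
  \end{equation*}
  to mean that $\HH^v(\Hom_A(P[E],N))=0$ holds for every $B$-sum $N$.

  Let $j\ge 1$. A \emph{$j$-filtration} of $P$ is a continuous chain of
  closed sets $S_\xi$ from $\varnothing$ to $X$ such that each
  \emph{block} $E=S_{\xi+1}\setminus S_\xi$ is countable and has
  $\HH^v(E)=0$ for all $v\ge j$. A subset of $X$ is \emph{saturated} for
  the filtration if it is closed and a union of blocks.
\end{dfn}

The inclusions among these complexes are degreewise split, so they give
rise to long exact sequences in cohomology. Filtrations can be
concatenated: if $(T_\xi)$ is a continuous chain of closed sets from
$\varnothing$ to $X$ and each $P[T_{\xi+1}\setminus T_\xi]$ has a
$j$-filtration, then so has $P$.

\begin{lem}
  \label{lem:sat}
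  Let $P$ be a framed complex with a $j$-filtration $(S_\xi)$.
  \begin{enumerate}
  \item[(a)] Unions and intersections of saturated sets are saturated.
    The least saturated set $\langle x\rangle$ that contains an element
    $x\in X$ is countable.
  \item[(b)] If $S\subseteq T$ are saturated, then $P[T\setminus S]$ has
    a $j$-filtration, and one has $\HH^v(T\setminus S)=0$ for all
    $v\ge j$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (a) holds because blocks are countable and each $\partial(P_x)$
  lies in a finite subsum of $P$.

  In (b), the sets $(S_\xi\cap T)\setminus S$ form a $j$-filtration of
  $P[T\setminus S]$. It is, therefore, enough to prove $\HH^v(X)=0$ for
  $v\ge j$. Let $z\colon P_v\to N$ be a cocycle, where $N$ is a $B$-sum.
  We construct compatible maps $u$ with $u\partial=z$ on $P[S_\xi]$ by
  recursion on $\xi$, taking unions at limits. Given $u$ on $P[S_\xi]$,
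  extend it by zero to $P[S_{\xi+1}]$. Then $z-u\partial$ is a cocycle on
  $P[S_{\xi+1}\setminus S_\xi]$, so it has the form $w\partial$, and
  $u+w$ is the desired extension.
\end{proof}

The proof of the next lemma adapts two classical arguments. The regular
case follows Eklof and Fuchs \cite{EF}, and the singular case follows
Hodges' proof \cite{Hod} of Shelah's singular compactness theorem
\cite{She}. See \cite[\S3]{ZD2} for related arguments with complexes of
free modules of rank less than $\aleph_\omega$.

\begin{lem}
  \label{lem:down}
  Let $P$ be a framed complex with index set $X$ and let $j\ge 1$. If $P$
  has a $(j+1)$-filtration and $\HH^j(X)=0$ holds, then $P$ has a
  $j$-filtration.
\end{lem}

\begin{proof}
  We induct on $\kappa=|X|$. If $X$ is countable, then by
  Lemma~\ref{lem:sat}(b) it can be taken as the only block. Let $\kappa$
  be uncountable. Until further notice, ``saturated'' refers to the
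  given $(j+1)$-filtration. For saturated sets
  $S\subseteq T\subseteq U$ one has $\HH^{j+1}(U\setminus T)=0$, so the
  long exact sequence yields
  \begin{equation}
    \label{eq:inherit}
    \HH^j(U\setminus S)=0 \implies \HH^j(T\setminus S)=0\:.
  \end{equation}
  In particular, $\HH^j(T)=0$ holds for every saturated set $T$. The
  induction hypothesis and Lemma~\ref{lem:sat}(b) show that for
  saturated sets $S\subseteq T$ with $|T|<\kappa$,
  \begin{equation}
    \label{eq:ih}
    \HH^j(T\setminus S)=0 \implies
    \text{$P[T\setminus S]$ has a $j$-filtration.}
  \end{equation}

  Let $\lambda$ be an uncountable regular cardinal. Call a saturated set
  $S$ with $|S|<\lambda$ \emph{$\lambda$-stable} if
  $\HH^j(T\setminus S)=0$ holds for every saturated set $T\supseteq S$
  with $|T|<\lambda$.

  \smallskip\noindent
  \emph{Claim. Every set $Y\subseteq X$ with $|Y|\le\lambda$ lies in the
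    union of a continuous chain of $\lambda$-stable sets indexed by
    $\lambda$.}
  \smallskip

  By Lemma~\ref{lem:sat}(a) and \eqref{eq:inherit} one can construct a
  continuous chain $(T_\xi)_{\xi<\lambda}$ of saturated sets of
  cardinality less than $\lambda$, with $T_0=\varnothing$ and union
  $T\supseteq Y$, such that $\HH^j(T_{\xi+1}\setminus T_\xi)=0$ fails
  whenever $T_\xi$ is not $\lambda$-stable. For each $\xi$ choose a
  $B$-sum $N_\xi$ and a cocycle $z_\xi$ of degree $j$ on
  $P[T_{\xi+1}\setminus T_\xi]$ with values in $N_\xi$, in such a way
  that $z_\xi$ is not a coboundary if $T_\xi$ is not $\lambda$-stable.
  Set $N_{<\xi}=\bigoplus_{\eta<\xi}N_\eta$.

  Define a cocycle $z$ on $P[T]$ by recursion, so that it maps $P[T_\xi]$
  into $N_{<\xi}$. At limits take unions. Given $z$ on $P[T_\xi]$, extend
  it to a cocycle on $P[T_{\xi+1}]$ with values in $N_{<\xi}$, which is
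  possible as $\HH^{j+1}(T_{\xi+1}\setminus T_\xi)=0$, and then add
  $z_\xi$ in the coordinate $\xi$.

  As $\HH^j(T)=0$ holds, one has $z=u\partial$ for a map
  $u\colon P[T]_{j-1}\to N_{<\lambda}$. Each module $P[T_\xi]$ is
  generated by fewer than $\lambda$ elements, so $u$ maps $P[T_\xi]$ into
  $N_{<\xi}$ for all $\xi$ in a closed unbounded subset of $\lambda$. For
  such a $\xi$, the coordinate $u_\xi$ vanishes on $P[T_\xi]$ and
  satisfies $u_\xi\partial=z_\xi$ on $P[T_{\xi+1}\setminus T_\xi]$. Hence
  $T_\xi$ is $\lambda$-stable, and the claim is proved.

  If $\kappa$ is regular, apply the claim with $\lambda=\kappa$ and $Y=X$,
  and concatenate the filtrations provided by \eqref{eq:ih}.

  Now let $\kappa$ be singular of cofinality $\mu$. Choose a continuous
  increasing sequence of cardinals $(\kappa_i)_{i<\mu}$ with supremum
  $\kappa$ and $\kappa_0\ge\mu$. Write $X=\bigcup_{i<\mu}Y_i$ with
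  $0<|Y_i|\le\kappa_i$. By the claim, every set of cardinality at most
  $\kappa_i$ lies in a $\kappa_i^+$-stable set. By recursion on
  $n<\omega$ we choose, for all $i<\mu$ at once,
  $\kappa_i^+$-stable sets
  \begin{equation*}
    Y_i\subseteq S_i^0\subseteq S_i^1\subseteq\cdots\:,
  \end{equation*}
  enumerations $S_i^n=\{s^n_{i,\beta}\mid\beta<\kappa_i\}$, possibly with
  repetitions, and $j$-filtrations of the complexes $P[S_i^n]$. By
  stability and \eqref{eq:ih}, the filtration of $P[S_i^{n+1}]$ can be
  chosen to have that of $P[S_i^n]$ as an initial segment. For
  $x\in S_i^n$ let $\langle x\rangle_i$ be the least set that contains
  $x$ and is saturated for this $j$-filtration; it does not depend on
  $n$. We require that $S_i^{n+1}$ contain
  \begin{enumerate}
  \item[(i)] the elements $s^n_{h,\beta}$ for all $h<\mu$ and
    $\beta<\min\{\kappa_h,\kappa_i\}$, and
  \item[(ii)] the sets $\langle x\rangle_{i+1}$ for all
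    $x\in S_i^n\cap S_{i+1}^n$.
  \end{enumerate}
  These are at most $\kappa_i$ elements, so the recursion goes through.

  Set $S_i=\bigcup_nS_i^n$. Each $P[S_i]$ carries a $j$-filtration, and
  the sets $S_i$ cover $X$. By (i) they form an ascending chain. The chain
  is continuous: if $h$ is a limit ordinal and $\beta<\kappa_h$, then
  $\beta<\kappa_i$ holds for some $i<h$, so $s^n_{h,\beta}$ belongs to
  $S_i^{n+1}$. By (ii) the set $S_i$ is saturated for the $j$-filtration
  of $P[S_{i+1}]$. Thus $P[S_{i+1}\setminus S_i]$ has a $j$-filtration by
  Lemma~\ref{lem:sat}(b), and concatenation finishes the proof.
\end{proof}

Let $\Lambda$ be a set of finitely generated submodules of a module,
directed by inclusion. The standard complex $P(\Lambda)$ has in degree
$v$ one copy of $L_0$ for each chain $L_0\subsetneq\cdots\subsetneq L_v$
in $\Lambda$, and its differential is the alternating sum of the face
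maps. It is a framed complex indexed by the set $X(\Lambda)$ of these
chains. It is also a resolution of $\bigcup\Lambda$: this is clear if
$\Lambda$ has a greatest element, and the general case follows by
passing to the direct limit. For a directed subset
$\Lambda'\subseteq\Lambda$ the set $X(\Lambda')$ is closed. The next
induction is modeled on Jensen's proof of \cite[Prop.~6]{Je70}.

\begin{lem}
  \label{lem:directed}
  Let $d\ge 1$. If $\HH^v(X(\Lambda'))=0$ holds for all $v\ge d$ and all
  directed subsets $\Lambda'\subseteq\Lambda$, then $P(\Lambda)$ has a
  $d$-filtration.
\end{lem}

\begin{proof}
  We induct on $|\Lambda|$. If $\Lambda$ is countable, then one block
  suffices. Otherwise $\Lambda$ is the union of a continuous chain of
  directed subsets $\Lambda_\xi$ of smaller cardinality, which we start
  with the empty set. Fix $\xi$ and set $Y=X(\Lambda_\xi)$ and
  $Z=X(\Lambda_{\xi+1})$. By induction, $P[Y]$ and $P[Z]$ have
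  $d$-filtrations.

  Consider the sets $S\subseteq Z$ such that $S$ is saturated for the
  filtration of $P[Z]$ and $S\cap Y$ is saturated for that of $P[Y]$.
  They are closed under unions, and by Lemma~\ref{lem:sat}(a) every
  element of $Z$ lies in a countable one. Hence there is a continuous
  chain of such sets from $\varnothing$ to $Z$ with countable successive
  differences $E$. In the degreewise split exact sequence
  \begin{equation*}
    0\longrightarrow P[E\cap Y]\longrightarrow P[E]\longrightarrow
    P[E\setminus Y]\longrightarrow 0
  \end{equation*}
  one has $\HH^v(E\cap Y)=0$ and $\HH^v(E)=0$ for $v\ge d$ by
  Lemma~\ref{lem:sat}(b). It follows that $\HH^v(E\setminus Y)=0$ holds
  for $v\ge d+1$, so the sets $E\setminus Y$ are the blocks of a
  $(d+1)$-filtration of $P[Z\setminus Y]$. By concatenation, $P(\Lambda)$
  has a $(d+1)$-filtration, and Lemma~\ref{lem:down} improves it to a
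  $d$-filtration.
\end{proof}

\begin{thm}
  \label{thm:key}
  Let $B$ be an $A$-module that satisfies the following conditions.
  \begin{enumerate}
  \item[(1)] There is an integer $n\ge 0$ such that every $B$-sum has
    injective dimension at most $n$.
  \item[(2)] One has $\Ext_A^v(M,N)=0$ for every finitely presented
    $A$-module $M$, every $B$-sum $N$, and all $v\ge 2$.
  \end{enumerate}
  For every divisible abelian group $G$, the $\Aop$-module
  $\Hom_\ZZ(B,G)$ has flat dimension at most $1$.
\end{thm}

\begin{proof}
  Let $\mathcal K$ be the class of finitely generated submodules of free
  $A$-modules. Every module in $\mathcal K$ is a first syzygy of a finitely
  presented module, so by (2) the functors $\Ext_A^v(-,N)$ vanish on
  $\mathcal K$ for all $v\ge 1$ and all $B$-sums $N$. Set
  $C=\Hom_\ZZ(B,G)$. It suffices to prove $\Tor_1^A(C,K)=0$ for
  $K\in\mathcal K$.

  Fix $K\in\mathcal K$ and an exact sequence $0\to L\to F\to K\to 0$ with
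  $F$ finitely generated and free. Let $\Lambda$ be the set of all
  finitely generated submodules of $L$; they belong to $\mathcal K$. For a
  directed subset $\Lambda'\subseteq\Lambda$ with union $L'$, the
  resolution $P(\Lambda')$ consists of direct sums of modules from
  $\mathcal K$. For every $B$-sum $N$ one therefore has
  \begin{equation*}
    \HH^v(\Hom_A(P(\Lambda'),N))\cong\Ext_A^v(L',N)\:.
  \end{equation*}
  By (1) these groups vanish for $v>n$, so $P(\Lambda)$ has an
  $(n+1)$-filtration by Lemma~\ref{lem:directed}. For all $v\ge 1$ one has
  $\Ext_A^v(L,N)\cong\Ext_A^{v+1}(K,N)=0$. Repeated use of
  Lemma~\ref{lem:down} thus provides a $1$-filtration of $P(\Lambda)$.

  Let $L_0\in\Lambda$ and a function $g\colon\Lambda\to\Lambda$ be given.
  There is a countable directed set $\Lambda'\subseteq\Lambda$ that
  contains $L_0$, is mapped into itself by $g$, and has $X(\Lambda')$
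  saturated for the $1$-filtration. To obtain it, start with $L_0$ and
  repeat the following step $\omega$ times: adjoin finite sums, values of
  $g$, and all members of the chains in $\langle x\rangle$ for every
  chain $x$ obtained so far. Let $L'$ be the union of $\Lambda'$.
  Lemma~\ref{lem:sat}(b) yields $\HH^1(X(\Lambda'))=0$ and
  $\HH^1(X(\Lambda)\setminus X(\Lambda'))=0$. The latter implies that
  $\Hom_A(L,N)\to\Hom_A(L',N)$ is surjective. As $\Ext_A^1(K,N)=0$ holds,
  we get for every $B$-sum $N$:
  \begin{equation}
    \label{eq:star}
    \text{$\Ext_A^1(L',N)=0$, and every map $L'\to N$ extends to $F$.}
  \end{equation}

  \smallskip\noindent
  \emph{Step 1. There is a module $L_0\in\Lambda$ such that every map
    $F\to B$ that vanishes on $L_0$ vanishes on $L$.}
  \smallskip

  If not, then one can choose $g$ such that for every $D\in\Lambda$ some
  map $F\to B$ vanishes on $D$ but not on $g(D)$. Take $\Lambda'$ and $L'$
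  as above, and write $L'$ as the union of an ascending chain
  $(L_m)_{m<\omega}$ in $\Lambda'$. For each $m$ there is a map
  $f_m\colon F\to B$ that vanishes on $L_m$ but not on $L'$. Together
  these maps define a homomorphism $L'\to B^{(\omega)}$ with no zero
  coordinate. By \eqref{eq:star} it extends to the finitely generated
  module $F$, so its image lies in a finite subsum, a contradiction.

  \smallskip\noindent
  \emph{Step 2. The natural map
    $\theta_D\colon C\otimes_AD\to\Hom_\ZZ(\Hom_A(D,B),G)$ is bijective
    for every $D\in\mathcal K$.}
  \smallskip

  As $K$ was arbitrary, it is enough to consider $D=K$. With $L_0$ from
  Step~1 set $\widetilde K=F/L_0$. The surjection $\widetilde K\to K$
  induces an isomorphism $\Hom_A(K,B)\to\Hom_A(\widetilde K,B)$. As
  $\widetilde K$ is finitely presented and $G$ is divisible,
  $\theta_{\widetilde K}$ is bijective. It factors as the surjection
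  $C\otimes_A\widetilde K\to C\otimes_AK$ followed by $\theta_K$, so
  $\theta_K$ is bijective as well.

  \smallskip\noindent
  \emph{Step 3. For every $L_0\in\Lambda$ there is a module
    $D\supseteq L_0$ in $\Lambda$ such that the restriction to $L_0$ of
    any map $D\to B$ extends to $F$.}
  \smallskip

  This is the Mittag-Leffler argument from \cite{Em96}. Take $\Lambda'$
  and $L'$ as above, and write $L'$ as the union of an ascending chain
  $(L_m)_{m<\omega}$ in $\Lambda'$ that starts with $L_0$. Suppose that
  for every $m$ there is a map $f_m\colon L_m\to B$ whose restriction to
  $L_0$ does not extend to $F$. Let $e_m\colon B\to B^{(\omega)}$ be the
  inclusion of the $m$th summand. The exact sequence
  $0\to\bigoplus_mL_m\to\bigoplus_mL_m\to L'\to 0$ and the vanishing of
  $\Ext_A^1(L',B^{(\omega)})$ provide maps $u_m\colon L_m\to B^{(\omega)}$
  with
  \begin{equation*}
    u_m-u_{m+1}|_{L_m}=e_mf_m \quad\text{for all } m\:.
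  \end{equation*}
  As $L_0$ is finitely generated, some coordinate of $u_0$ is zero, say
  the $r$th. The $r$th coordinates of the maps $u_m$ with $m>r$ are
  compatible, so they define a map $w\colon L'\to B$. Adding the $r$th
  coordinates of the equations for $m\le r$ gives
  $f_r|_{L_0}=-w|_{L_0}$. By \eqref{eq:star} the map $w$ extends to $F$, a
  contradiction.

  \smallskip
  Finally, let $t$ be in $\Tor_1^A(C,K)$, that is, in the kernel of
  $C\otimes_AL\to C\otimes_AF$. It comes from an element $t_0$ of
  $C\otimes_AL_0$ for some $L_0\in\Lambda$. The homomorphism
  $\theta_{L_0}(t_0)\colon\Hom_A(L_0,B)\to G$ vanishes on the image of
  $\Hom_A(F,B)$. With $D$ from Step~3, it thus vanishes on the image of
  $\Hom_A(D,B)$. As $\theta_D$ is injective by Step~2, the image of $t_0$
  in $C\otimes_AD$ is zero, whence $t=0$.
\end{proof}

To reach higher dimensions we apply the theorem to a cosyzygy of the
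ring.

\begin{dfn}
  For $m\ge 0$ we say that $A$ satisfies $(\Sigma_m)$ if there is an exact
  sequence of $A$-modules $0\to A\to E^0\to\cdots\to E^{m-1}$ with each
  $E^i$ $\Sigma$-injective. Every ring satisfies $(\Sigma_0)$.
\end{dfn}

\begin{cor}
  \label{cor:sfli}
  Assume that $A$ satisfies $(\Sigma_m)$, that $\silp(A)$ is finite, and
  that $\Ext_A^v(M,F)=0$ holds for all finitely presented modules $M$, all
  free modules $F$, and all $v\ge m+2$. Then one has
  $\sfli(\Aop)\le m+1$. In particular, for every ring $A$,
  \begin{equation*}
    \silp(A)\le 1 \implies \sfli(\Aop)\le 1\:.
  \end{equation*}
\end{cor}

\begin{proof}
  Complete the sequence from $(\Sigma_m)$ to an exact sequence
  \begin{equation*}
    0\longrightarrow A\longrightarrow E^0\longrightarrow\cdots
    \longrightarrow E^{m-1}\longrightarrow B\longrightarrow 0\:,
  \end{equation*}
  where $B=A$ if $m=0$. For every set $J$ and all $v\ge 1$, dimension
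  shifting gives $\Ext_A^v(-,B^{(J)})\cong\Ext_A^{v+m}(-,A^{(J)})$. Thus
  Theorem~\ref{thm:key} applies to $B$, and evidently it applies to each
  $E^i$. For a divisible group $G$, the functor $\Hom_\ZZ(-,G)$ now turns
  the sequence into a resolution of $\Hom_\ZZ(A,G)$ of length $m$ by
  modules of flat dimension at most $1$. It remains to recall that every
  injective $\Aop$-module is a summand of $\Hom_\ZZ(A,G)$ for some
  divisible group $G$.
\end{proof}

\begin{rmk}
  \label{rmk:sigma}
  A semiprime left Goldie ring $A$, for example an integral domain,
  satisfies $(\Sigma_1)$. Indeed, its classical left ring of fractions $Q$
  is semisimple and flat over $\Aop$, so every $Q$-module is injective
  over $A$.

  A Krull domain $A$ satisfies $(\Sigma_2)$; cf.\ Beck \cite{Be}. The
  sequence $0\to A\to Q\to\bigoplus_{\mathfrak p}Q/A_{\mathfrak p}$, where
  $\mathfrak p$ ranges over the primes of height one, is exact. A direct
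  sum of copies of the last term has the form
  $\bigoplus_{\mathfrak p}D_{\mathfrak p}$, where $D_{\mathfrak p}$ is
  injective over the discrete valuation ring $A_{\mathfrak p}$ and hence
  over $A$. Let $f=(f_{\mathfrak p})$ be a map from a non-zero ideal
  $\mathfrak a$ to this sum, and pick $0\ne a\in\mathfrak a$. For all but
  finitely many $\mathfrak p$ one has $a\notin\mathfrak p$ and
  $f_{\mathfrak p}(a)=0$, and then
  $af_{\mathfrak p}(b)=bf_{\mathfrak p}(a)=0$ forces $f_{\mathfrak p}=0$.
  Thus $f$ extends to $A$, and Baer's criterion applies.
\end{rmk}

\section{Comparing silp and spli}
\label{sec:2}

\noindent
We now turn to question (Q). The first lemma shows that a bound on the
flat dimension of injective modules is needed on one side only. Its proof
is the familiar one for rings over which products of flat modules have
bounded flat dimension.

\begin{lem}
  \label{lem:other}
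  If $\sfli(\Aop)$ and $\silp(\Aop)$ are finite, then so is $\sfli(A)$.
\end{lem}

\begin{proof}
  Set $s=\sfli(\Aop)$ and $r=\silp(\Aop)$. An $\Aop$-module of finite
  injective dimension has flat dimension at most $s$. This applies to all
  products $A^J$, as they have injective dimension at most $r$.

  Let $I$ be an injective $A$-module. We first show that $I^+$ has flat
  dimension at most $s$. Let $Z$ be an $s$th syzygy of an $A$-module and
  $0\to L\to F\to Z\to 0$ an exact sequence with $F$ free. The map
  $A^J\otimes_AL\to A^J\otimes_AF$ is injective for every set $J$. Write
  $L$ as a direct limit of finitely presented modules $L_\alpha$ and fix
  $\alpha$. The image of $L_\alpha$ lies in a finitely generated free
  summand $F'$ of $F$; let $J$ be the kernel of $L_\alpha\to F'$. The
  family of all elements of $J$ is an element of
  $L_\alpha^J\cong A^J\otimes_AL_\alpha$ that vanishes in
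  $A^J\otimes_AF'$. It thus vanishes in $A^J\otimes_AL$ and hence in
  $A^J\otimes_AL_\beta\cong L_\beta^J$ for some $\beta\ge\alpha$. This
  means that $L_\alpha\to L_\beta$ kills $J$. As $I$ is injective, every
  composite $L_\alpha\to L_\beta\to I$ factors through $F'$. For finitely
  presented modules $M$ one has $I^+\otimes_AM\cong\Hom_A(M,I)^+$, so the
  kernel of $I^+\otimes_AL_\alpha\to I^+\otimes_AF$ maps to zero in
  $I^+\otimes_AL_\beta$. Hence $\Tor_1^A(I^+,Z)=0$ holds, as desired.

  By (F1), flat $\Aop$-modules have injective dimension at most $r$, and
  the same then holds for modules of finite flat dimension. The flat
  dimension of $I$ equals the injective dimension of $I^+$, so it is at
  most $r$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Assume that $A$ satisfies $(\Sigma_m)$ and that $\Ext_A^v(M,F)=0$ holds
  for all finitely presented modules $M$, all free modules $F$, and all
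  $v\ge m+2$; the latter is the case if $\silp(A)\le m+1$. The following
  conditions are equivalent.
  \begin{enumerate}
  \item[$(i)$] $\silp(A)$ and $\silp(\Aop)$ are finite.
  \item[$(ii)$] $\Ggldim(A)$ and $\Ggldim(\Aop)$ are finite.
  \end{enumerate}
  When they hold, one has $\Gwgldim(A)\le m+1$ as well as
  \begin{equation*}
    \silp(A)=\spli(A) \qquad\text{and}\qquad \silp(\Aop)=\spli(\Aop)\:.
  \end{equation*}
\end{thm}

\begin{proof}
  By (F4), condition $(ii)$ implies $(i)$ and the displayed equalities.
  Assume $(i)$. Corollary~\ref{cor:sfli} gives $\sfli(\Aop)\le m+1$, and
  then $\sfli(A)$ is finite by Lemma~\ref{lem:other}. By (F2) one has
  $\Gwgldim(A)=\Gwgldim(\Aop)\le m+1$. The invariants $\splf(A)$ and
  $\splf(\Aop)$ are finite by (F1), so $(ii)$ follows from (F3).
\end{proof}

The case $m=0$ imposes no structural condition on the ring.

\begin{cor}
  \label{cor:one}
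  If $\silp(A)\le 1$ holds and $\silp(\Aop)$ is finite, then one has
  $\Ggldim(A)\le 1$. \qed
\end{cor}

The assumption on $\Aop$ cannot be dropped, not even for noetherian
rings, by Shaul's example \cite{Sha}. It is automatic if $A$ is
commutative, and with Remark~\ref{rmk:sigma} one gets the next result.

\begin{cor}
  \label{cor:comm}
  Let $A$ be commutative. The equalities $\silp(A)=\spli(A)=\Ggldim(A)$
  hold in each of the following cases.
  \begin{enumerate}
  \item[(a)] $\silp(A)\le 1$.
  \item[(b)] $A$ is an integral domain with $\silp(A)\le 2$.
  \item[(c)] $A$ is a Krull domain with $\silp(A)\le 3$. \qed
  \end{enumerate}
\end{cor}

Zhang and Dai \cite{ZD1} show that the equality of $\silp$ and $\spli$
passes from a ring to its group rings. It thus holds for the group ring of
any group over any ring in Corollary~\ref{cor:comm}.

Earlier results assume some form of coherence. In dimension one it turns
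out to be a consequence. The argument below is close to the one by which
Gao and Wang \cite{GW} prove that Gorenstein hereditary rings are
coherent.

\begin{cor}
  The following conditions are equivalent.
  \begin{enumerate}
  \item[$(i)$] $\silp(A)$ and $\silp(\Aop)$ are finite, and
    $\Ext_A^v(M,F)=0$ holds for all finitely presented $A$-modules $M$,
    all free $A$-modules $F$, and all $v\ge 2$.
  \item[$(ii)$] $A$ is left coherent, $\Gwgldim(A)\le 1$ holds, and
    $\splf(A)$ and $\splf(\Aop)$ are finite.
  \end{enumerate}
\end{cor}

\begin{proof}
  Assume $(i)$. In view of Theorem~\ref{thm:main} and (F1), only coherence
  needs proof. A finitely generated left ideal $K$ has finite Gorenstein
  projective dimension, and $\Ext_A^v(K,F)=0$ holds for $v\ge 1$ and $F$
  free. By Holm \cite[Thm.~2.20]{Hol} it is Gorenstein projective, so there
  is an exact sequence $0\to K\to F^0\to F^1\to\cdots$ with each $F^i$
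  projective. As noted in the proof of Lemma~\ref{lem:other}, the
  $\Aop$-modules $A^J$ have finite flat dimension, so dimension shifting
  yields $\Tor_1^A(A^J,F^0/K)=0$. The composite
  \begin{equation*}
    A^J\otimes_AK\longrightarrow A^J\otimes_AF^0\longrightarrow (F^0)^J
  \end{equation*}
  is, therefore, injective. It factors through the natural map
  $A^J\otimes_AK\to K^J$, which is surjective as $K$ is finitely generated.
  This map is thus bijective for every set $J$, so $K$ is finitely
  presented by Lenzing \cite{Le}.

  Assume $(ii)$. By (F2)--(F4), the invariants $\silp(A)$ and
  $\silp(\Aop)$ are finite and $\sfli(\Aop)\le 1$ holds. For $M$ finitely
  presented, $F$ free, and $v\ge 2$, coherence gives
  $\Ext_A^v(M,F)^+\cong\Tor_v^A(F^+,M)=0$.
\end{proof}

\begin{rmk}
  \label{rmk:open}
  Condition (2) in Theorem~\ref{thm:key} makes the finitely generated
  submodules $K$ of free modules acyclic for $\Hom_A(-,N)$. This is what
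  allows the complexes $P(\Lambda)$ to compute Ext. One dimension higher,
  the groups $\Ext_A^1(K,N)$ enter the computation. Over a non-coherent
  ring they need not commute with direct sums in $N$, and the support
  argument in Lemma~\ref{lem:down} has no evident substitute. We do not
  know whether $\silp(A)=2$ implies that $\sfli(\Aop)$ is finite for every
  ring $A$.
\end{rmk}

\end{document}
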